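\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent\textbf{#1}\par\nopagebreak\smallskip}{\hfill$\Box$\par\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title{A Short Proof of Spontaneous Pair Creation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

A weak electric field which is switched on and off slowly enough leaves the vacuum as it found it. A strong
field need not. In the picture of the Dirac sea, a growing potential pulls an occupied level out of the
negative continuum and raises it through the spectral gap. If the level reaches the positive continuum, the
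electron can escape. The level then comes back empty, and an electron and a positron remain, however slowly the
field was varied. This is called spontaneous, or adiabatic, pair creation.

The mathematical problem is to show that the level really comes back empty. The electron is released at the
edge of the continuum, so its velocity vanishes in the adiabatic limit, and it might be caught again. Pickl
proved in his thesis \cite[Theorem 3.3]{pickl} that it is not. His proof, like the later one by Pickl and
D\"urr \cite{pd}, follows the decay of the state quantitatively. This requires estimates on generalized
eigenfunctions which are uniform near the critical coupling constant.

We give a proof which does not analyse the critical operator at the edge of the continuum at all. It has two
steps. First, the mean ergodic theorem shows that the wave function leaves the range of the potential, on time
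average and without any rate. Second, we regard the wave function as a free wave emitted by a source inside the
potential. The wave can return only through the space integral of this source, and we bound that integral by
testing the Dirac equation against cut-off static solutions. Only the free time evolution has to be known
explicitly. No result of \cite{pickl} or \cite{pd} is used, and several of their assumptions turn out to be
unnecessary.

\subsection{The free Dirac equation}

Let $m>0$ and let $\alpha_1,\alpha_2,\alpha_3,\beta$ be the Dirac matrices. They are Hermitian, anticommute and
have square one. The operator
$$D^0=-i\alpha\cdot\nabla+m\beta$$
is self-adjoint in $L^2=L^2(\R^3,\C^4)$ with domain $H^1$. It satisfies $(D^0)^2=-\Delta+m^2$ and has no
eigenvalues.

\begin{nota}
Scalar products are antilinear in the first argument. We write $\|\cdot\|$ for the $L^2$-norm and the operator
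norm, and $v^*$ for the adjoint of $v\in\C^4$. The constant $C$ may change from line to line. It never depends
on the adiabatic parameter $\eps$.
\end{nota}

The following well known expansion is the only dispersive estimate we need.

\begin{lem}\label{free}
Let $\Lambda=(m/2\pi)^{3/2}e^{-3\pi i\beta/4}$. For every ball there is a $C$ such that for all $f,g\in L^2$
supported in this ball and all $t\geq0$
$$\Big|\langle g,e^{-itD^0}f\rangle-(1+t)^{-3/2}\Big(\int g\Big)^*\Lambda e^{-im\beta t}\Big(\int f\Big)\Big|
\leq C(1+t)^{-5/2}\|f\|\,\|g\|\;.$$
\end{lem}

\begin{pf}
Only large $t$ need be considered. With $\omega=\sqrt{-\Delta+m^2}$ we have
$e^{-itD^0}=(\partial_t-iD^0)\,\omega^{-1}\sin t\omega$. In the region $|x|<t$ the convolution kernel of the
Klein--Gordon propagator $\omega^{-1}\sin t\omega$ is $-mJ_1(m\rho)/(4\pi\rho)$, where $\rho=\sqrt{t^2-|x|^2}$
\cite[Chapter 1]{thaller}. The Bessel functions satisfy \cite[\S10.6, \S10.17]{dlmf}
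$$\Big(\frac{J_1(z)}{z}\Big)'=-\frac{J_2(z)}{z}\;,\qquad
J_n(z)=\sqrt{\frac{2}{\pi z}}\cos\Big(z-\frac{n\pi}{2}-\frac{\pi}{4}\Big)+O(z^{-3/2})\;.$$
For bounded $x$ we have $\rho=t+O(t^{-1})$. There the kernel of $e^{-itD^0}$ is therefore
$$\frac{m^2}{4\pi\rho}\Big(\frac{t+\alpha\cdot x}{\rho}J_2(m\rho)+i\beta J_1(m\rho)\Big)
=t^{-3/2}\Lambda e^{-im\beta t}+O(t^{-5/2})\;,$$
uniformly in $x$. This gives the Lemma.
\end{pf}

\section{Spontaneous pair creation}

\subsection{Formulation of the problem}

Let $A\geq0$ be a bounded measurable function which vanishes outside a ball $B=\{|x|<r\}$, and let
$\mu\in C^1(\R,\R)$. On the macroscopic time scale the Dirac equation reads
\begin{equation}\label{dirac}
i\eps\,\partial_s\psi^\eps_s=D_s\psi^\eps_s\;,\qquad D_s=D^0+\mu(s)A\;.
\end{equation}
It has a unitary propagator, and initial data in $H^1$ give solutions in $C(\R,H^1)\cap C^1(\R,L^2)$
\cite[Section 5.4]{pazy}. All solutions below are of this kind. Since the embedding $H^1(B)\subset L^2(B)$ is
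compact, $A$ times a resolvent of $D_s$ or $D^0$ is a compact operator.

\begin{defn}\label{dive}
For $s_i\leq s<s_{m1}$ let $E_s\in(-m,m)$ be an eigenvalue of $D_s$. Let $P_s$ be orthogonal projections,
continuously differentiable in norm, such that $D_sP_s=E_sP_s$ and such that the range of $P_s$ is the whole
eigenspace for almost every $s$. We say that $E_s$ dives at time $s_{m1}$ if
$$\lim_{s\nearrow s_{m1}}E_s=m\;.$$
The unit vectors in the range of $P_s$ are then called overcritical bound states.
\end{defn}

The condition on $P_s$ only says that we follow one eigenvalue curve in the gap, which may be degenerate. If the
curve crosses no other eigenvalue, as in \cite[Section 3]{pickl}, then $P_s$ is its Riesz projection. Crossings
are allowed as well, if the curve and its projection are continued analytically in the coupling constant
\cite[Chapter VII]{kato}.

\subsection{The Theorem}

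\begin{thm}\label{main}
Assume that $E_s$ dives at time $s_{m1}$ and that $\mu$ is strictly increasing on $[s_i,s_*]$ for some
$s_*>s_{m1}$. Let $\psi^\eps_s$ be the solution of (\ref{dirac}) whose value at $s_i$ is an overcritical bound
state $\phi_{s_i}$. Then for every $s_f>s_{m1}$ and every $\chi\in L^2$
\begin{equation}\label{claim}
\lim_{\eps\to0}\langle\chi,\psi^\eps_{s_f}\rangle=0\;.
\end{equation}
\end{thm}

\begin{rem}
This contains Theorem 3.3 of \cite{pickl}. There $\mu=\lambda\varphi$, where the switching factor $\varphi$
increases strictly up to its maximum at $s=0$ and then decreases (the two signs in formula (6) of \cite{pickl}
are misprinted). The eigenvalue dives at $s_{m1}<0$ and reappears at $s_{m2}>0$. Take $s_*=0$, $s_f>s_{m2}$, and
for $\chi$ the returning bound state $\widetilde\phi_{s_f}$.

We do not need the further assumptions made there: that $A$ is smooth, that only one eigenvalue dives, that it
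dives ``properly'', and that certain moments of the critical bound state do not vanish. In particular the
eigenvalue may end in a threshold resonance instead of a bound state of energy $m$. Like the theorem in
\cite{pickl}, Theorem \ref{main} asserts no rate of convergence.
\end{rem}

\subsection{Earlier contributions}

The result was conjectured by Nenciu, who treated the undercritical case and, for overcritical fields, switching
factors which jump over the critical value \cite{nenciu1,nenciu2}. Pickl \cite{pickl} removed the jump. The
formulation (\ref{claim}) with arbitrary $\chi$ is due to Pickl and D\"urr \cite{pd}. Both proofs exclude
threshold resonances. Both combine an adiabatic theorem up to the threshold, uniform bounds on generalized
eigenfunctions and their derivatives (see also \cite{picklgef}), and stationary phase estimates with
$\eps$-dependent cutoffs. In return they give bounds on the decay time, which our proof does not.

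Cornean, Jensen, Kn\"orr and Nenciu \cite{cjkn} found a shorter argument for a different model, a single level
weakly coupled to a continuum. They too exclude threshold resonances. They compare the evolution on both sides
of an overcritical time with the Hamiltonian frozen at that time, for which they prove a dispersive estimate.
Section \ref{late} uses a two-sided Duhamel expansion of the same kind, but around the free operator. The new
ingredient which makes this sufficient is Lemma \ref{source}.

Section \ref{averages} is a time dependent form of the RAGE theorem \cite{rs3}. Its Corollary is a version of
the known adiabatic theorems without gap condition \cite{ae,bornemann,teufel}, and the argument is closest to
Bornemann's proof by weak convergence. The general plan, escape on time average followed by estimates on the free
evolution only, is that of Enss in scattering theory \cite{enss}.

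\section{The Bound States}

We need three standard spectral facts, and include their proofs.

\begin{lem}\label{spec}
Consider the operators $D^0+\kappa A$ with $\kappa\in\R$.
\begin{description}
\item[(a)] The spectral subspace for $(-m,m)$ has finite dimension.
\item[(b)] There is no eigenvalue larger than $m$.
\item[(c)] The number $m$ is an eigenvalue for at most countably many $\kappa$.
\end{description}
\end{lem}

\begin{pf}
(a) For $\phi$ in this subspace
$$m^2\|\phi\|^2\geq\|(D^0+\kappa A)\phi\|^2\geq\|\nabla\phi\|^2+m^2\|\phi\|^2
-C\big(\|\nabla\phi\|+\|\phi\|_{L^2(B)}\big)\|\phi\|_{L^2(B)}\;.$$
Hence $\|\nabla\phi\|\leq C\|\phi\|_{L^2(B)}$. So restriction to $B$ is injective on the subspace, and on its
image the norms of $H^1(B)$ and $L^2(B)$ are equivalent. By the compact embedding the dimension is finite.

(b) Outside $B$ an eigenfunction $\phi$ with eigenvalue $E>m$ solves $(\Delta+k^2)\phi=0$ with $k^2=E^2-m^2>0$.
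By Rellich's theorem \cite{rellich}, a square integrable solution of this equation in the exterior of a ball
vanishes there. So $\phi$ has compact support, and we can use a Carleman estimate. Put
$u=e^{\tau x_1^2/2}\phi$ with $\tau>0$, and $M=\alpha_1(\alpha_2\partial_2+\alpha_3\partial_3)$. The Fourier
symbol of $M$ is Hermitian, so $\mathrm{Re}\,\langle\partial_1u,Mu\rangle=0$. Therefore
\begin{align*}
\tau\|u\|^2=2\,\mathrm{Re}\,\langle\partial_1u,(M-\tau x_1)u\rangle
&\leq\|(\partial_1+M-\tau x_1)u\|^2\\
&=\|e^{\tau x_1^2/2}\alpha\cdot\nabla\phi\|^2\leq C\|u\|^2\;.
\end{align*}
The last step is the eigenvalue equation, and $C$ does not depend on $\tau$. For large $\tau$ we get $u=0$.

(c) If $(D^0+\kappa A)\phi=m\phi$ and $(D^0+\kappa'A)\phi'=m\phi'$, then
$(\kappa-\kappa')\langle\phi,A\phi'\rangle=0$. So the vectors $A^{1/2}\phi$ belonging to different $\kappa$ are
orthogonal. They are not zero, since $D^0$ has no eigenvalues. As $L^2$ is separable, (c) follows.
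\end{pf}

\section{Time Averages}\label{averages}

In this section $\psi^\eps_s$ is any family of normalized solutions of (\ref{dirac}), and $S$ is a compact
interval.

\begin{lem}\label{average}
Let $K_s$, $s\in S$, be a norm continuous family of compact self-adjoint operators. Assume that for almost every
$s$ we have $\langle\phi,K_s\phi\rangle=0$ for all eigenvectors $\phi$ of $D_s$. Then
$$\lim_{\eps\to0}\int_S\langle\psi^\eps_s,K_s\psi^\eps_s\rangle\,ds=0\;.$$
\end{lem}

\begin{pf}
Fix $L>0$ and let $0\leq t\leq L$. Since $K_s$ is uniformly continuous, replacing $\psi^\eps_s$ by
$\psi^\eps_{s+\eps t}$ changes the integral by $o(1)$, uniformly in $t$. By Duhamel's formula
$\|\psi^\eps_{s+\eps t}-e^{-itD_s}\psi^\eps_s\|\leq C\eps L^2$. Averaging over $t$ gives
$$\limsup_{\eps\to0}\Big|\int_S\langle\psi^\eps_s,K_s\psi^\eps_s\rangle\,ds\Big|\leq\int_S\|K_s^L\|\,ds\;,
\qquad K^L_s:=\frac1L\int_0^Le^{itD_s}K_se^{-itD_s}dt\;.$$
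By dominated convergence it suffices to show that $\|K^L_s\|\to0$ as $L\to\infty$, for almost every $s$.

Von Neumann's mean ergodic theorem says that the time averages of a strongly continuous unitary group converge
strongly to the projection on the invariant vectors. Apply it to conjugation by $e^{itD_s}$ on the
Hilbert--Schmidt operators, and approximate $K_s$ in norm by such operators. It follows that $K^L_s$ converges
in norm to a compact self-adjoint operator $K^\infty_s$ which commutes with all $e^{itD_s}$. If
$K^\infty_s\neq0$, it has an eigenvalue $c\neq0$. The eigenspace has finite dimension and is invariant under
$e^{itD_s}$, so it contains a normalized eigenvector $\phi$ of $D_s$. Then
$\langle\phi,K_s\phi\rangle=\langle\phi,K^\infty_s\phi\rangle=c\neq0$, which is excluded for almost every $s$.
\end{pf}

\begin{cor}\label{adiabatic} (Adiabatic theorem)
Let $\Pi_s$, $s\in S$, be orthogonal projections, continuously differentiable in norm, with compact derivative
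$\Pi'_s$. Assume that $\Pi_s$ is a spectral projection of $D_s$ for almost every $s$. Then for all $s,u\in S$
$$\lim_{\eps\to0}\big(\|\Pi_s\psi^\eps_s\|^2-\|\Pi_u\psi^\eps_u\|^2\big)=0\;.$$
\end{cor}

\begin{pf}
Let $s$ be such that $\Pi_s$ is a spectral projection of $D_s$. Then
$\partial_s\|\Pi_s\psi^\eps_s\|^2=\langle\psi^\eps_s,\Pi'_s\psi^\eps_s\rangle$. An eigenvector $\phi$ of $D_s$
satisfies $\Pi_s\phi=\phi$ or $\Pi_s\phi=0$. In both cases the identity $\Pi'_s=\Pi'_s\Pi_s+\Pi_s\Pi'_s$ gives
$\langle\phi,\Pi'_s\phi\rangle=0$. Apply Lemma \ref{average} with $K_s=\Pi'_s$.
\end{pf}

\section{The Source Term}\label{sourcesec}

Fix $s_i<s_f$. We pass to the microscopic time $t=s/\eps$ and write $t_i=s_i/\eps$, $t_f=s_f/\eps$ and
$V(t)=\mu(\eps t)A$. For any normalized solution $\psi(t)$ of $i\partial_t\psi=(D^0+V(t))\psi$ we define
\begin{equation}\label{defq}
F(t):=1_{[t_i,t_f]}(t)\,V(t)\psi(t)\;,\qquad q(t):=e^{im\beta t}\int F(t,x)\,d^3x\in\C^4\;.
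\end{equation}
Both $\|F(t)\|$ and $|q(t)|$ are bounded uniformly in $t$ and $\eps$. The function $F$ is the source in
Duhamel's formula, and $q$ is the part of it which enters the leading term of Lemma \ref{free}. We show that
time integrals of $q$ are much smaller than the trivial bound suggests.

For $g\in L^2(B)$ let $Ng=(4\pi|x|)^{-1}*g$ be the Newton potential. The map $N:L^2(B)\to H^2_{\rm loc}(\R^3)$
is continuous and $-\Delta Ng=g$. Hence the two operators
$$T_E:=A(D^0+E)N\;,\qquad E=\pm m\;,$$
are compact on $L^2(B)$.

\begin{defn}
A time $s$ is regular if $1+\mu(s)T_m$ and $1+\mu(s)T_{-m}$ are invertible.
\end{defn}

The spectrum of a compact operator can accumulate only at zero. So a compact interval on which $\mu$ is strictly
increasing contains only finitely many times which are not regular.

\begin{lem}\label{source}
Let $I$ denote a bounded interval and $|I|$ its length.
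\begin{description}
\item[(a)] For every $I$ we have $\big|\int_Iq\,dt\big|\leq C|I|^{3/4}$.
\item[(b)] Let $S\subset[s_i,s_f]$ be a compact set of regular times. If $\eps I\subset S$, then
$\big|\int_Iq\,dt\big|\leq C_S|I|^{1/4}$.
\item[(c)] Let $s_1\leq s_f$, and let all but finitely many times in $[s_i,s_1]$ be regular. Then
$\big|\int_Iq\,dt\big|=o(\eps^{-3/4})$ as $\eps\to0$, uniformly in $I\subset(-\infty,s_1/\eps]$.
\end{description}
\end{lem}

\begin{pf}[Proof of (a) and (b)]
We may assume that $I\subset[t_i,t_f]$, so that $\eps|I|\leq C$. Since $q$ is bounded, we may also assume that
$R:=|I|^{1/2}\geq2r$. It suffices to estimate the components
$$v^*q(t)=e^{iEt}\langle V(t)v,\psi(t)\rangle\;,$$
where $v\in\C^4$ is a unit vector with $m\beta v=Ev$ and $E=\pm m$.

Consider the static equation
\begin{equation}\label{static}
-\Delta h_s+\mu(s)A(D^0+E)h_s=\mu(s)Av\;.
\end{equation}
We use a different solution in each case:
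\begin{align*}
\text{(a)}\quad&h_s=v/(2E)\;,&&\nu:=0\;,\\
\text{(b)}\quad&h_s=N(1+\mu(s)T_E)^{-1}\mu(s)Av\;,&&\nu:=1\;.
\end{align*}
In both cases $h_s\in H^2_{\rm loc}$, and $\Delta h_s$ vanishes outside $B$. Uniformly in $s$ (in case (b), in
$s\in S$) the function $h_s$ is bounded in $H^1(\{|x|<2r\})$ and satisfies
\begin{equation}\label{hdecay}
|h_s(x)|+|x|\,|\nabla h_s(x)|\leq C|x|^{-\nu}\qquad\text{for }|x|\geq2r\;.
\end{equation}
The same bounds hold for $\partial_sh_s$.

Let $\theta$ be a smooth function which is $1$ for $|x|\leq1$ and $0$ for $|x|\geq2$. Put
$\theta_R(x)=\theta(x/R)$ and
$$w(t):=(D^0+E)(\theta_Rh_{\eps t})\in H^1\;.$$
We have $(D^0-E)(D^0+E)=-\Delta$, and $\theta_R=1$ on $B$. So (\ref{static}) gives
$$(D^0+V(t)-E)w(t)=V(t)v-z(t)\;,\qquad z(t):=2\nabla\theta_R\cdot\nabla h_{\eps t}+(\Delta\theta_R)h_{\eps t}\;.$$
The error $z$ is supported in $R\leq|x|\leq2R$, where it is $O(R^{-2-\nu})$ by (\ref{hdecay}). Thus the bounds
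on $h_s$ and $\partial_sh_s$ yield
$$\|w\|\leq CR^{3/2-\nu}\;,\qquad\|\partial_tw\|\leq C\eps R^{3/2-\nu}\;,\qquad\|z\|\leq CR^{-1/2-\nu}\;.$$
By the Dirac equation
$$i\partial_t\big(e^{iEt}\langle w,\psi\rangle\big)
=v^*q+e^{iEt}\big(i\langle\partial_tw,\psi\rangle-\langle z,\psi\rangle\big)\;.$$
We integrate over $I$ and use $\|\psi\|=1$, $\eps|I|\leq C$ and $|I|=R^2$:
$$\Big|\int_Iv^*q\,dt\Big|\leq CR^{3/2-\nu}\big(1+\eps|I|+|I|R^{-2}\big)\leq C|I|^{3/4-\nu/2}\;.$$
This proves (a) and (b).
\end{pf}

\begin{pf}[Proof of (c)]
Remove from $[s_i,s_1]$ the open $\eta$-neighbourhoods of the $n$ times which are not regular, and call the rest
$S$. Then $I\cap[t_i,t_f]$ splits into at most $n$ intervals of length at most $2\eta/\eps$ and at most $n+1$
intervals to which (b) applies. Hence
$$\eps^{3/4}\Big|\int_Iq\,dt\Big|\leq C\eta^{3/4}+C_\eta\,\eps^{1/2}\;,$$
where $C$ comes from (a) and does not depend on $\eta$. Let first $\eps$ and then $\eta$ tend to zero.
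\end{pf}

\section{Proof of Theorem \ref{main}}

From now on $\psi^\eps_s$ is the solution in Theorem \ref{main}.

\subsection{Control of $\psi^\eps_s$ near $s_{m1}$}

We first show that the wave function leaves the range of the potential on time average.

\begin{lem}\label{escape}
For all sufficiently small $\delta>0$
$$\lim_{\eps\to0}\int_{s_{m1}}^{s_{m1}+\delta}\|A\psi^\eps_s\|\,ds=0\;.$$
\end{lem}

\begin{pf}
By Lemma \ref{spec} (a) there are $E_*$ and $\gamma>0$ such that $E_*+\gamma<m$ and $D_{s_{m1}}$ has no spectrum
in $[E_*-\gamma,m)$. Let $\delta$ be so small that $S:=[s_{m1}-\delta,s_{m1}+\delta]$ lies in $[s_i,s_*]$, that
$E_{s_{m1}-\delta}>E_*$, and that $\|D_s-D_{s_{m1}}\|\leq\gamma/2$ on $S$.

For $s\in S$ let $\Pi_s$ be the spectral projection of $D_s$ for $(E_*,\infty)$. The distance from $E_*$ to the
spectrum of $D_s$ is at least $\gamma/2$. The formula
$\Pi_s=\frac12+\frac1{2\pi}\int_\R(D_s-E_*-iy)^{-1}dy$ (a strong principal value) and the resolvent identity
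show that $\Pi_s$ is continuously differentiable in norm, with
$$\Pi'_s=-\frac{\mu'(s)}{2\pi}\int_\R(D_s-E_*-iy)^{-1}A\,(D_s-E_*-iy)^{-1}dy\;.$$
This integral converges in norm, so $\Pi'_s$ is compact. The derivative $P'_s$ is compact too, since $P_s$ has
finite rank. We apply Corollary \ref{adiabatic} first to $P_s$ on $[s_i,s_{m1}-\delta]$ and then to $\Pi_s$ on
$S$. Since $P_s\leq\Pi_s$ at $s=s_{m1}-\delta$, we obtain
\begin{equation}\label{above}
\lim_{\eps\to0}\|(1-\Pi_s)\psi^\eps_s\|=0\qquad\text{for all }s\in S\;.
\end{equation}

Now let $s_{m1}\leq s\leq s_{m1}+\delta$. Since $A\geq0$ and $\mu$ increases, $W=D_s-D_{s_{m1}}$ satisfies
$0\leq W\leq\gamma$, that is $\|W-\gamma/2\|\leq\gamma/2$. Hence
$\sigma(D_s)\subset\sigma(D_{s_{m1}})+[0,\gamma]$, and $D_s$ has no spectrum in $[E_*,m)$. By Lemma \ref{spec}
(b) and (c) it follows that, for all but countably many of these $s$, the projection $\Pi_s$ annihilates every
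eigenvector of $D_s$. So Lemma \ref{average} applies to the compact operators
$K_s=\Pi_sA^2(D^0)^{-2}A^2\Pi_s$. With (\ref{above}) and dominated convergence it gives
\begin{equation}\label{weakescape}
\lim_{\eps\to0}\int_{s_{m1}}^{s_{m1}+\delta}\|(D^0)^{-1}A^2\psi^\eps_s\|^2ds=0\;.
\end{equation}

It remains to remove the factor $(D^0)^{-1}$. For any other solution $\xi_s$ of (\ref{dirac}) we have
$\partial_s\langle\xi_s,D_s\psi^\eps_s\rangle=\mu'(s)\langle\xi_s,A\psi^\eps_s\rangle$. Integrating and taking
the supremum over normalized $\xi$ gives
$$\|D_s\psi^\eps_s\|\leq\|D_{s_i}\phi_{s_i}\|+\|A\|\int_{s_i}^s|\mu'(u)|\,du\leq C\;.$$
Therefore
$$\|A\psi^\eps_s\|^2=\langle(D^0)^{-1}A^2\psi^\eps_s,D^0\psi^\eps_s\rangle\leq C\|(D^0)^{-1}A^2\psi^\eps_s\|\;,$$
and the Lemma follows from (\ref{weakescape}) by H\"older's inequality.
\end{pf}

\subsection{Control of $\psi^\eps_s$ at time $s_f$}\label{late}

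We now show that the wave function does not come back. By density we may assume that $\chi\in C_c^\infty$ and
$\|\chi\|=1$. Only finitely many times in $[s_i,s_*]$ are not regular. So by Lemma \ref{escape} there is an
interval $S=[s_1-2d,s_1]$ of regular times, with $d>0$ and $s_{m1}<s_1-2d<s_1<\min\{s_*,s_f\}$, such that
\begin{equation}\label{escapeS}
\lim_{\eps\to0}\int_S\|A\psi^\eps_s\|\,ds=0\;.
\end{equation}

We use the notation of Section \ref{sourcesec} with $\psi(t)=\psi^\eps_{\eps t}$. Let $\widetilde\psi(t)$ be the
solution with $\widetilde\psi(t_f)=\chi$, and define $\widetilde F$ and $\widetilde q$ from it as in
(\ref{defq}). By unitarity
$$\langle\chi,\psi^\eps_{s_f}\rangle=\langle\widetilde\psi(t),\psi(t)\rangle\qquad\text{for every }t\;.$$
We estimate the right hand side for $\eps t\in[s_1-d,s_1]$ and then average over these $t$. All terms $o(1)$
refer to $\eps\to0$ and are uniform in such $t$.

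\subsubsection*{1. Step: Reduction to the two sources}

Duhamel's formula gives
\begin{align*}
e^{itD^0}\psi(t)&=e^{it_iD^0}\phi_{s_i}-iX\;,&X&:=\int_{-\infty}^te^{i\tau D^0}F(\tau)\,d\tau\;,\\
e^{itD^0}\widetilde\psi(t)&=e^{it_fD^0}\chi+iY\;,&Y&:=\int_t^\infty e^{i\tau D^0}\widetilde F(\tau)\,d\tau\;.
\end{align*}
In particular $\|X\|\leq2$ and $\|Y\|\leq2$. The scalar product of the two lines has four terms. We claim that
the three terms
$$\langle e^{it_fD^0}\chi,e^{it_iD^0}\phi_{s_i}\rangle\;,\qquad\langle e^{it_fD^0}\chi,X\rangle\;,\qquad
\langle Y,e^{it_iD^0}\phi_{s_i}\rangle$$
are $o(1)$. Keeping $X$ and $Y$ fixed, we may replace $\phi_{s_i}$ in them by a function of compact support.
This causes an arbitrarily small error, uniformly in $\eps$ and $t$. The decay $(1+t)^{-3/2}$ in Lemma
\ref{free} then bounds the three terms by $C(t_f-t_i)^{-3/2}$, $C(t_f-t)^{-1/2}$ and $C(t-t_i)^{-1/2}$. All
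three time differences are of order $1/\eps$, which proves the claim. Hence
$\langle\chi,\psi^\eps_{s_f}\rangle=-\langle Y,X\rangle+o(1)$, where
\begin{equation}\label{double}
\langle Y,X\rangle=\int_0^\infty\!\!\int_0^\infty\langle\widetilde F(t+b),e^{-i(a+b)D^0}F(t-a)\rangle\,da\,db\;.
\end{equation}

\subsubsection*{2. Step: Elimination of $\widetilde\psi$}

We insert Lemma \ref{free} into (\ref{double}). Since $\|\widetilde F\|$ is bounded, the remainder contributes
at most $C\int_0^\infty(1+a)^{-3/2}\|F(t-a)\|\,da$. For the leading term put
$$Q(a):=\int_{t-a}^tq(\tau)\,d\tau\;,\qquad\widetilde Q(b):=\int_t^{t+b}\widetilde q(\tau)\,d\tau\;.$$
These functions vanish at zero and are constant for large arguments. So we can integrate by parts in $a$ and in
$b$ without boundary terms, and the leading term is
$$\int_0^\infty\!\!\int_0^\infty\frac{\widetilde q(t+b)^*\Lambda\,q(t-a)}{(1+a+b)^{3/2}}\,da\,db
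=\frac{15}{4}\int_0^\infty\!\!\int_0^\infty\frac{\widetilde Q(b)^*\Lambda\,Q(a)}{(1+a+b)^{7/2}}\,da\,db\;.$$
Lemma \ref{source} (a), applied to $\widetilde\psi$, gives $|\widetilde Q(b)|\leq Cb^{3/4}$. Moreover
$\int_0^\infty b^{3/4}(1+a+b)^{-7/2}db=C(1+a)^{-7/4}$. Altogether
\begin{equation}\label{key}
|\langle\chi,\psi^\eps_{s_f}\rangle|\leq o(1)
+C\int_0^\infty\Big(\frac{\|F(t-a)\|}{(1+a)^{3/2}}+\frac{|Q(a)|}{(1+a)^{7/4}}\Big)da\;.
\end{equation}

\subsubsection*{3. Step: The time average}

Fix $L\geq1$ and let $\eps<d/L$. We split the integral in (\ref{key}) at $a=L$ and $a=d/\eps$. Note that
$\eps[t-a,t]\subset S$ for $a\leq d/\eps$.
\begin{itemize}
\item For $a\leq L$ we have $|Q(a)|\leq C\int_{t-L}^t\|F(\tau)\|\,d\tau$. So this range contributes at most
$C\int_{t-L}^t\|F(\tau)\|\,d\tau$.
\item For $a>L$ the first summand contributes at most $CL^{-1/2}$, because $\|F\|$ is bounded.
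\item For $L<a\leq d/\eps$ Lemma \ref{source} (b) gives $|Q(a)|\leq Ca^{1/4}$. Here the second summand
contributes at most $CL^{-1/2}$.
\item For $a>d/\eps$ Lemma \ref{source} (c) gives $|Q(a)|=o(\eps^{-3/4})$. Here the second summand contributes
at most $o(\eps^{-3/4})\,(\eps/d)^{3/4}=o(1)$.
\end{itemize}
Thus, with $C$ independent of $L$,
$$|\langle\chi,\psi^\eps_{s_f}\rangle|\leq o(1)+CL^{-1/2}+C\int_{t-L}^t\|F(\tau)\|\,d\tau\;.$$
The left hand side does not depend on $t$. The mean value of the last integral over $\eps t\in[s_1-d,s_1]$ is at
most
$$\frac{\eps L}{d}\int_{S/\eps}\|F(\tau)\|\,d\tau=\frac Ld\int_S\|\mu(s)A\psi^\eps_s\|\,ds\;,$$
which tends to zero by (\ref{escapeS}). Hence
$$\limsup_{\eps\to0}|\langle\chi,\psi^\eps_{s_f}\rangle|\leq CL^{-1/2}\;.$$
Since $L$ was arbitrary, Theorem \ref{main} is proved.\hfill$\Box$

\end{document}
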